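\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{Le}{Lemma}[section]
\newtheorem{Pro}[Le]{Proposition}
\newtheorem{Co}[Le]{Corollary}
\newtheorem{Thm}{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[Le]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Le]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}{\,\lrcorner\,}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Vol}{\operatorname{Vol}}

\begin{document}
\setlength{\parindent}{0pt} \setlength{\parskip}{1ex}

\title{Manifolds admitting complete closed $G_2$-structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every connected, non-compact spin manifold of dimension seven carries a closed $G_2$-structure whose metric is complete and has finite volume. Its homotopy class and its cohomology class can be prescribed arbitrarily.
\end{abstract}

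\maketitle

\section{Introduction}

In this article we solve the existence problem for complete closed $G_2$-structures on non-compact manifolds. We determine which manifolds carry such a structure, and which homotopy classes and cohomology classes occur.

Many complete examples are known. There are the torsion-free structures of Bryant and Salamon \cite{BS} and of Foscolo, Haskins, and Nordstr\"om \cite{FHN}, and the homogeneous structures which are surveyed by Fino and Raffero \cite{FR}. Further examples are due to Cleyton and Swann \cite{CS}, Ball \cite{Ball}, and Haskins and Nordstr\"om \cite{HN}. All of them live on manifolds of a special kind. On an arbitrary open spin manifold, Gromov's $h$-principle \cite{Gr,EM} yields a closed $G_2$-structure, but it gives no control of the metric at infinity. Convex integration works for coclosed $G_2$-structures \cite{CN} and for closed forms of split type \cite{May1}. It does not apply to closed $G_2$-structures, since the relation is not ample.

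Completeness is the natural hypothesis for global questions, for example on the Laplacian flow, and it is a strong one as soon as the torsion is restricted. A complete, non-compact manifold with a torsion-free $G_2$-structure is Ricci-flat, so it has at most two ends \cite{CG} and infinite volume \cite{Yau}. Payne \cite{Pay} has shown that a complete closed $G_2$-structure which is Einstein is torsion-free. We prove that no restriction remains if we only ask for closedness.

\begin{Thm}\label{Main}
Let $M$ be a connected, non-compact seven-manifold without boundary.
\begin{enumerate}
\item Let $\psi$ be a $G_2$-structure on $M$, let $\mathbf a\in H^3(M;\R)$, and let $v>0$. Then $\psi$ is homotopic to a closed $G_2$-structure $\varphi$ with $[\varphi]=\mathbf a$ whose metric is complete and has volume less than $v$.
\item Let in addition $K\subseteq M$ be a compact domain with smooth boundary such that no component of $M\setminus K$ is relatively compact. Assume that $\psi$ is closed and represents $\mathbf a$ on a neighborhood of $K$. Then the homotopy can be chosen constant near $K$, the bound $v$ now referring to the volume of $M\setminus K$.
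\item In particular, $M$ admits a complete closed $G_2$-structure if and only if it is orientable and spin.
\end{enumerate}
\end{Thm}

For example, $\R^7$ carries a complete exact $G_2$-structure of finite volume, and so does the complement of a point in any closed, connected spin seven-manifold. The theorem also covers manifolds of infinite topological type. It is a consequence of the following statement on cylinders. The \emph{width} of a compact cylinder is the distance between its two boundary components.

\begin{Thm}\label{Wall}
Let $N$ be a closed, connected six-manifold with Euler characteristic zero, let $\varphi$ be a closed $G_2$-structure near $N\times\{0\}$ in $N\times[0,2)$, and let $v>0$. Then there is a closed $G_2$-structure on $N\times[0,2)$ which equals $\varphi$ near $N\times\{0\}$ and for which $N\times[0,1]$ has width at least $1$ and volume less than $v$.
\end{Thm}

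After a section on linear algebra, we prove Theorem \ref{Wall} in three steps. In Section \ref{CylSec}, we construct a wide cylinder of small volume with a closed three-form that is allowed to have the wrong sign on a field $E$ of three-planes. To correct the sign, we would like to add an exact form which is positive on $E$. In Section \ref{PlugSec}, we construct a plug, that is, a modification of the three-form and of $E$ near a line, after which such exact forms exist locally. In Sections \ref{CurveSec} and \ref{WallSec}, we insert the plug along a long curve which passes close to almost every point of the cylinder. Theorem \ref{Main} is deduced in Section \ref{FinalSec}.

\section{Definite and degenerate three-forms}

Background on the following facts can be found in Bryant \cite{Br}. We write $\R^7=\R^3\oplus\R^4$ with coordinates $b=(b_1,b_2,b_3)$ and $x=(x_0,\dots,x_3)$. For cyclic permutations $(i,j,k)$ of $(1,2,3)$ and $\lambda\in\R$, let
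\begin{equation}
\omega_i:=dx_0\wedge dx_i-dx_j\wedge dx_k\,,\qquad
\varphi_\lambda:=\lambda\,db_{123}+\sum_i db_i\wedge\omega_i\,.
\end{equation}
With $b\cdot\omega:=\sum b_i\omega_i$ we have $\varphi_0=d(b\cdot\omega)$. A three-form is \emph{definite} if it is isomorphic to $\varphi_1$. A \emph{$G_2$-structure} is a three-form on a seven-manifold which is definite at every point. It exists if and only if the manifold is orientable and spin.

In the coframe $(l\,db,\,l^{-1/2}dx)$ with $l>0$, the form $\varphi_\lambda$ becomes $\varphi_{\lambda/l^3}$. We call this change of coframe the \emph{renormalization by $l$}. It multiplies the volume form of the coframe by $l$. In particular, $\varphi_\lambda$ is definite for $\lambda>0$, and its metric and volume density are
\begin{equation}\label{metric}
\lambda^{2/3}|db|^2+\lambda^{-1/3}|dx|^2\qquad\text{and}\qquad\lambda^{1/3}\,.
\end{equation}
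For $\lambda<0$ it is not definite, since $(w\ip\varphi_\lambda)^2\wedge\varphi_\lambda$ is proportional to $\lambda$ for $w\in\R^3$ and independent of $\lambda$ for $w\in\R^4$.

\begin{Def}
A \emph{degenerate pair} $(\psi,E)$ consists of a three-form and a three-plane which are simultaneously isomorphic to $(\varphi_0,\R^3)$.
\end{Def}

\begin{Le}\label{Crit}
$(\psi,E)$ is a degenerate pair if and only if $\psi(E,E,\cdot)=0$ and $(e\ip\psi)^2\neq0$ for all $e\in E\setminus\{0\}$.
\end{Le}

\begin{proof}
The conditions say that $e\mapsto e\ip\psi$ maps $E$ onto a three-plane in $\Lambda^2(\R^7/E)^*$ on which the wedge product is definite. Such a plane is spanned by the $\omega_i$ in suitable coordinates. Hence $\psi=\varphi_0+\gamma$ with $\gamma\in\Lambda^3(\R^4)^*$. We can write $\gamma=\xi\wedge\omega_1$ and absorb $\xi$ into $db_1$. The converse is clear.
\end{proof}

\begin{Le}\label{Pert}
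If $\nu$ is a sufficiently small three-form, then $\varphi_0+\nu=A^*\varphi_\lambda$, where $A=1+O(|\nu|)$ and $\lambda=\nu(\partial_{b_1},\partial_{b_2},\partial_{b_3})+O(|\nu|^2)$.
\end{Le}

\begin{proof}
By the implicit function theorem, it suffices to show that $\mathfrak{gl}(7)\cdot\varphi_0$ consists of all forms without a $db_{123}$-term. Clearly no such term occurs. By Lemma \ref{Crit}, all terms with at most one factor $db_i$ occur.

The substitution $x\mapsto x+\sum b_jX_j$ contributes $\sum db_i\wedge db_j\wedge(X_j\ip\omega_i)$ to first order. This vanishes only if $J_iX_j=J_jX_i$ for all $i,j$, where the $J_i$ are the anticommuting complex structures which belong to the $\omega_i$. In that case $X_2=-J_1J_2X_1$ and $X_3=-J_1J_3X_1$, and the equation $J_2X_3=J_3X_2$ gives $X_1=0$. We thus have an injective map between two spaces of dimension $12$, and all terms with two factors $db_i$ occur.
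\end{proof}

The plane of a degenerate pair inherits an orientation from $\R^3$. It is well defined and depends continuously on the pair, since for small $\epsilon>0$ the form $\psi+\epsilon\nu$ is definite if $\nu$ is positive on $E$, and is not definite if $\nu$ is negative on $E$. If a metric is given, $\nu(E)$ denotes the value of $\nu$ on a positive orthonormal basis of $E$. Lemma \ref{Pert} and (\ref{metric}) yield:

\begin{Co}\label{Pos}
For every compact set of degenerate pairs on Euclidean $\R^7$ there are $c,C>0$ with the following property. If $(\psi,E)$ belongs to the set, $|\nu|\le c$, and $\nu(E)>C|\nu|^2$, then $\psi+\nu$ is definite. Its metric is at least $c\,\nu(E)^{2/3}$ times the Euclidean one, and its volume density is at most $C$.
\end{Co}

\section{Adapted three-forms on cylinders}\label{CylSec}

The subgroup of $O(3)\times O(4)$ which preserves $\varphi_0$ is isomorphic to $SO(4)$, and it preserves every $\varphi_\lambda$.

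\begin{Def}
An \emph{adapted form} on a seven-manifold is a three-form $\Phi$ together with an $SO(4)$-structure and a function $\lambda$ such that $\Phi=\varphi_\lambda$ in the frames of the structure. We denote the metric of the $SO(4)$-structure by $h$, and the splitting which corresponds to $\R^3\oplus\R^4$ by $E\oplus V$.
\end{Def}

We recall some facts from Hitchin \cite{Hit} and Donaldson \cite{Don}. A three-form $\rho$ on an oriented six-dimensional space is \emph{definite} if it is isomorphic to $\operatorname{Re}(dz_1\wedge dz_2\wedge dz_3)$. This condition is open, and $\rho$ determines a complex structure $J$ and a volume form $\vol_\rho$. On a closed manifold we put $\Vol(\rho):=\int\vol_\rho$. For a two-form $\gamma$, we define $\det\gamma$ by $(\gamma^{1,1})^3=6\det\gamma\,\vol_\rho$. In a geodesic collar of a hypersurface, a $G_2$-structure has the form $\rho+d\tau\wedge\gamma$, where $\rho$ is definite, $\gamma$ is a positive $(1,1)$-form, and $\det\gamma=1$.

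\begin{Le}\label{Slice}
Let $\Phi=\rho+d\tau\wedge\gamma$ be a three-form on $N\times[0,1]$ with $\rho$ definite on each slice. Let $V\subseteq\ker d\tau$ be a field of complex two-planes on which $\gamma^{1,1}$ is positive, and let $l(\tau)>0$. Then $\Phi$ is adapted, with this $V$ and with
\[
|d\tau|_h=1/l\,,\qquad\lambda=l^{-3}\det\gamma\,,\qquad|\vol_h|=l\,|d\tau\wedge\vol_\rho|\,.
\]
\end{Le}

\begin{proof}
We work at a point. We have $\gamma=\gamma^{1,1}+w\ip\rho$ for a unique vector $w$, and the substitution $z\mapsto z+\tau w$ reduces us to the case $w=0$. Let $z_2,z_3$ be unitary coordinates for $\gamma$ on $V$. On the $\gamma$-orthogonal complement of $V$ we choose the coordinate $z_1$ such that $\rho$ is standard. Put
\[
\tau=b_1\,,\quad z_1=b_2+ib_3\,,\quad z_2=x_0+ix_1\,,\quad z_3=x_2-ix_3\,.
\]
Then $\Phi=\varphi_{\det\gamma}$. The resulting splitting and metric do not depend on the choices and vary smoothly. It remains to renormalize by $l$.
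\end{proof}

The next lemma combines a local perturbation with a covering argument, as in Mayther's work on volume functionals \cite{May2}.

\begin{Le}\label{Small}
Let $\rho$ be a definite three-form on a closed six-manifold. There is a path of two-forms $\sigma_\tau$ with $\sigma_0=0$ such that all $\rho+d\sigma_\tau$ are definite and $\Vol(\rho+d\sigma_1)$ is as small as we like.
\end{Le}

\begin{proof}
On $\R^6$, let $\rho_0=db_2\wedge\omega_2+db_3\wedge\omega_3$ and $\bar\omega=dx_{01}+dx_{23}$. For $|c|<1$, the form $\rho_0+c\,db_2\wedge\bar\omega$ is definite with volume density $\sqrt{1-c^2}$. Let $0\le\chi\le1$ be a bump function in the unit ball and let $\sigma=\frac1{2n}\chi\sin(nb_2)\,\bar\omega$. For large $n$, the forms $\rho_0+\tau\,d\sigma$ with $0\le\tau\le1$ are definite, and $\rho_0+d\sigma$ gives the unit ball a smaller volume than $\rho_0$.

We can cover half of the volume of $\rho$ by finitely many disjoint coordinate balls in which $\rho$ is arbitrarily close to $\rho_0$. Inserting a rescaled copy of $\sigma$ into each ball multiplies $\Vol(\rho)$ by at most a universal factor less than $1$. We repeat this finitely many times.
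\end{proof}

\begin{Pro}\label{Cyl}
Let $N$ and $\varphi$ be as in Theorem \ref{Wall}, and use a geodesic collar near $N\times\{0\}$. Let $0<\delta<1$, $T\ge2$, and $v>0$. There is a closed adapted form $\Phi$ on $N\times[0,T]$ which equals $\varphi$ near $t=0$, has $h$-volume less than $v$, and satisfies
\begin{equation}\label{hyp}
|dt|_h=1\,,\qquad dt|_V=0\,,\qquad-\delta^2\le\lambda\le1\,,\qquad\lambda=1\text{ near }t=0\,.
\end{equation}
\end{Pro}

\begin{proof}
Let $\rho$ be the restriction of $\varphi$ to $N\times\{0\}$ and let $\gamma^\varphi_\tau=\partial_\tau\ip\varphi$. Since $\varphi$ is closed, we have $\varphi=\rho+d\int_0^\tau\gamma^\varphi$. By Lemma \ref{Small} there is a path $\rho_\tau=\rho+d\sigma_\tau$ of definite forms, $0\le\tau\le1$, such that $\sigma_\tau$ vanishes near $\tau=0$, is constant for $\tau\ge1/2$, and $\Vol(\rho_1)<v/(2T)$. We choose positive $(1,1)$-forms $\gamma_\tau$ for $\rho_\tau$ which equal $\gamma_0^\varphi$ near $\tau=0$. We identify the resulting Hermitian bundles with each other, smoothly in $\tau$.

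For a unit vector $e$, let $\pi(e)=e^\flat\wedge(Je)^\flat$. Since its Euler characteristic vanishes, $N$ has a unit vector field. By moving this field in finitely many small balls, one after the other, we obtain a loop $e(\theta)$, $\theta\in\R/\mathbb Z$, of unit vector fields such that the $\pi(e(\theta))$ with $1/4\le\theta\le3/4$ span $\Lambda^{1,1}$ at each point. Let $w(\theta)\ge0$ be positive on $[1/4,3/4]$ and supported in $(1/8,7/8)$. The operator $P\alpha=\int w\,\langle\alpha,\pi(e)\rangle\,\pi(e)\,d\theta$ on $\Lambda^{1,1}$ is invertible. For $0<\eta<1$ we put
\[
\hat\gamma(\tau,\theta):=\dot\sigma_\tau-\dot\sigma_\tau^{1,1}+\eta\gamma_\tau
+w\,\big\langle P^{-1}(\dot\sigma_\tau^{1,1}-\eta\gamma_\tau),\pi(e)\big\rangle\,\pi(e)\,.
\]
The mean of $\hat\gamma$ over $\theta$ is $\dot\sigma_\tau$. Its $(1,1)$-part is positive on the Hermitian complement of $e$, and $|\det\hat\gamma|\le C_1\eta^2$ with $C_1$ independent of $\eta$.

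We now use the standard formula of convex integration \cite{Gr}. Let $0\le\chi\le1$ be supported in $[0,1/8)$ and equal to $1$ near $0$. For a large integer $n$, let
\[
\Theta:=\sigma_\tau+\frac1n\int_0^{n\tau}\big(\hat\gamma(\tau,\theta)-\dot\sigma_\tau\big)\,d\theta
+\int_0^\tau\chi(n\tau')\,(\gamma^\varphi_{\tau'}-\eta\gamma_0)\,d\tau'
\]
and $\Phi:=\rho+d\Theta=\rho'_\tau+d\tau\wedge\gamma'_\tau$. Then $\Phi=\varphi$ near $\tau=0$, and $\rho'_\tau=\rho_\tau+O(1/n)$. For $\tau\le1/(8n)$, the form $\gamma'_\tau$ is a convex combination of $\gamma^\varphi_\tau$ and $\eta\gamma_0$. Its $(1,1)$-part is therefore positive and $0<\det\gamma'_\tau\le2$. For the remaining $\tau$ we have $\gamma'_\tau=\hat\gamma(\tau,n\tau)+O(1/n)$, and hence $|\det\gamma'_\tau|\le2C_1\eta^2$ for large $n$. Lemma \ref{Slice} applies to the maximal $\rho'_\tau$-complex subspace $V$ of $\ker e(n\tau)^\flat$.

Let $l_0=(2C_1\eta^2/\delta^2)^{1/3}$, which is less than $1$ for small $\eta$. We choose $l\ge l_0$ such that $l=1$ near $0$, $l^3\ge\det\gamma'$ and $l\le2$ on $[0,1/n]$, $l=l_0$ on $[1/n,1/2]$, and $\int_0^1l=T$. With $t=\int_0^\tau l$, the conditions (\ref{hyp}) hold. The $h$-volume is
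\[
\int_0^1l\,\Vol(\rho'_\tau)\,d\tau\le O(l_0)+T\Vol(\rho_1)+O(1/n)\,.
\]
This is less than $v$ if we choose first $\eta$ small and then $n$ large.
\end{proof}

\section{The plug}\label{PlugSec}

In this section we write $s=x_0$, $y=(x_1,x_2,x_3)$, and $\varrho=|(y,b)|$. Let $\varpi$ be the pullback of the area form of $S^2$ by $b/|b|$. The form $|b|^3\varpi$ is smooth and has differential $3\,db_{123}$.

\begin{Pro}\label{Plug}
There are constants $c>0$ and $0<\epsilon<1/4$, a two-form $\beta$, and a field $E'$ of three-planes on $\R^7$, both invariant under translations in $s$, with the following properties.
\begin{enumerate}
\item $(d\beta,E')$ is a degenerate pair at every point. For $\varrho\ge3/4$ we have $\beta=b\cdot\omega$ and $E'=\R^3$.
\item For each $\ell\ge1$ there is a two-form $u_1$ on $\{0\le s\le\ell\}$ which equals $|b|^3\varpi$ for $\varrho\ge3/4$ and satisfies
\[du_1(E')\ge c\,(|du_1|^2+1/\ell)\,.\]
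\item There is an $s$-invariant two-form $u_2$, supported in $\{\varrho<10\}$, such that $du_2(E')\ge c\,|du_2|^2$ everywhere and $du_2(E')\ge c$ on
\[\Sigma:=\{|y|\le\epsilon,\ 8.5\le|b|\le9.5\}\,.\]
\end{enumerate}
\end{Pro}

Note that (2) implies $|du_1|\le1/c$, independently of $\ell$.

\begin{proof}
We call a symmetric matrix \emph{$2$-positive} if the sum of its two smallest eigenvalues is positive.

\underline{A vector field:} Let $k(r)\ge0$ be a bump function supported in $[-3,-2]$ such that $k'=1$ at exactly two points $r_1<r_2$, with $k''(r_1)>0>k''(r_2)$. Let $\chi(y)\ge0$ be a radial bump function supported in $|y|<1/2$. We require that its only critical point with $\chi>0$ is a nondegenerate maximum $\chi(0)=1$. Put
\[f(y,r):=r-\chi(y)k(r)\,.\]
At a critical point of $f$ we have $\chi k'=1$, hence $k>0$ and $y=0$. The critical points are thus a nondegenerate minimum $(0,r_2)$ and a saddle $(0,r_1)$. The Hessian at the saddle has the eigenvalue $-k''(r_1)$ and three equal positive eigenvalues. We choose $\chi$ so narrow that it is $2$-positive.

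Let $B=\{|y|\le1/2,\ -4\le r\le-1\}$. Let $a(y,r)\ge0$ be supported in the interior of $B$ and positive on the support of $\chi k$. On $\R^5$ with coordinates $(s,y,r)$, we define
\[Z:=\nabla f+a\,\partial_s\,.\]
Where $a=0$ we have $Z=\partial_r$. Thus $Z$ is never zero or a negative multiple of $\partial_r$. We apply to $(ds,dy_1,dy_2,dy_3)$ the shortest rotation which takes $\partial_r$ to $Z/|Z|$. This gives an orthonormal basis $e^0,\dots,e^3$ of the annihilator of $Z$.

Write $\mathcal L_Ze^p=\sum_qW_{pq}e^q$. The symmetric part $W^{\rm sym}$ is the restriction of the symmetric part of $\nabla Z$ to $Z^\perp$. Over the critical points of $f$ it is the Hessian of $f$, so it is $2$-positive nearby. Elsewhere we have $Zf=|\nabla f|^2>0$. For a sufficiently large constant $\Lambda\ge1$, the matrix
\[S:=W^{\rm sym}+\tfrac12\Lambda\,(Zf)\,\mathrm{Id}\]
is therefore $2$-positive everywhere.

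\underline{The degenerate pair:} We identify $\R^5\times S^2$ with $\{b\ne0\}$ by $b=e^{\Lambda r}n$, where $n\in S^2$. Let $\Omega_i=e^0\wedge e^i-e^j\wedge e^k$ and
\[\beta:=e^{\Lambda f}\,n\cdot\Omega\,,\qquad E':=\R Z\oplus TS^2\,.\]
For $(y,r)\notin B$, these are $b\cdot\omega$ and $\R^3$. Hence they extend over $b=0$ and are standard for $\varrho\ge3/4$. Since $E'$ is integrable and $\beta$ is a section of $\Lambda^2\operatorname{Ann}(E')$, we have $d\beta(E',E',\cdot)=0$.

For $w\in T_nS^2$ we have $w\ip d\beta=e^{\Lambda f}w\cdot\Omega$. Moreover, $Z\ip d\beta=\mathcal L_Z\beta$. The skew part of $W$ acts on the span of the $\Omega_i$ by an infinitesimal rotation, so it contributes a term $w\cdot\Omega$ with $w\perp n$. At a given point we rotate the coframe and $n$ so that $S$ is diagonal, with entries $S_0,\dots,S_3$. Modulo the forms $w\cdot\Omega$ with $w\perp n$, the form $e^{-\Lambda f}Z\ip d\beta$ is then
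\[\xi=\sum_in_i\big((S_0+S_i)\,e^0\wedge e^i-(S_j+S_k)\,e^j\wedge e^k\big)\,.\]
For $w\perp n$ we have $\xi\wedge(w\cdot\Omega)=0$ and $(w\cdot\Omega)^2=-2|w|^2e^{0123}$, while
\[\xi^2=-2\sum_in_i^2\,(S_0+S_i)(S_j+S_k)\,e^{0123}\,.\]
Since $S$ is $2$-positive, Lemma \ref{Crit} proves (1). By continuity, $E'$ is oriented by $Z$ followed by $TS^2$. For any function $m$ on $\R^5$, the number $d(m\varpi)(E')$ is thus a positive multiple of $Zm$.

\underline{The form $u_1$:} Let $\zeta(y,r)\ge0$ be supported in $B$ and equal to $1$ near the critical points of $f$. We put $u_1=m\varpi$, where
\[m=e^{3\Lambda f}+\epsilon_0\,\frac s\ell\,\zeta\,.\]
Recall that $a>0$ at the critical points and that $0\le s/\ell\le1$. If $\epsilon_0>0$ is small, then over $B$ we have
\[Zm\ge c\,(|\nabla f|^2+1/\ell)\,,\qquad|dm|\le C\,(|\nabla f|+1/\ell)\,,\]
with constants independent of $\ell$. Elsewhere $u_1=|b|^3\varpi$. This proves (2).

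\underline{The form $u_2$:} Let $U$ be the component of the set $\{f<f(0,r_2)+\epsilon_1\}$ which contains the minimum, with $\epsilon_1>0$ so small that $U$ is a ball in $B$. Let $m_0$ be a smooth function which vanishes outside $U$ and which on $U$ is a function of $f$ with positive derivative. Then $\nabla f\cdot\nabla m_0\ge c\,|dm_0|^2$, and the left side is positive on $U$ minus the minimum.

Let $0\le\vartheta(r)\le1$ be positive exactly where $e^{\Lambda r}<9.8$. The ray $\{y=0,\ r>r_2\}$ lies in the unstable manifold of the minimum, which is open. For small $\epsilon$, a sufficiently long flow $\Psi$ of $\vartheta\nabla f$ therefore maps $U$ onto a set which contains the projection of $\Sigma$ to the $(y,r)$-space. The function $m=m_0\circ\Psi^{-1}$ has compact support in $\{|y|\le1/2,\ r\ge-4,\ \vartheta>0\}$. It satisfies $Zm\ge c\,|dm|^2$, and $Zm>0$ on $\Sigma$. The form $u_2=m\varpi$ proves (3).
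\end{proof}

\begin{Rem}
Trapping orbits by a cancelling pair of invariant sets is the idea of Wilson's plug \cite{Wil}. The relation between trapped leaves and exact forms which are positive on a foliation goes back to Sullivan \cite{Sul}. The use of definite three-planes in $\Lambda^2\R^4$ is familiar from coassociative fibrations, see Baraglia \cite{Bar} and Donaldson \cite{Don}.
\end{Rem}

\section{The curve}\label{CurveSec}

This section and the next one contain the proof of the following proposition.

\begin{Pro}\label{Correct}
There are universal constants $0<\delta<1$ and $C_0\ge2$ with the following property. Let $N$ be closed and connected, and let $\Phi$ be a closed adapted form on $N\times[0,T]$ which satisfies (\ref{hyp}). Then there is a closed $G_2$-structure on a neighborhood of $N\times[0,T/2]$ which equals $\Phi$ near $t=0$. It gives $N\times[0,T/2]$ width at least $T/C_0$ and volume at most $C_0$ times the $h$-volume of $N\times[0,T]$.
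\end{Pro}

We renormalize by $\delta^{-2/3}$, replace $(\Phi,h)$ by $(R^3\Phi,R^2h)$ for a large number $R$, and rescale $t$ and $T$ so that again $|dt|_h=1$. It suffices to prove the two estimates for these data, since the first operation changes $h$ by a universal factor and the second one can be undone at the end. We now have
\begin{equation}\label{lambda}
-\delta^4\le\lambda\le\delta^2\,,\qquad\lambda=\delta^2\quad\text{for }t\le3t_0\,,
\end{equation}
where $t_0<T/6$, and both $t_0$ and $T$ are proportional to $R$. Let
\[X:=\{t_0\le t\le3T/4\}\,,\qquad X':=\{2t_0\le t\le T/2\}\,.\]

\textbf{Order of the constants.} The constants $c$ and $C$, the constants in $O(\cdot)$, and the word ``bounded'' do not depend on $\delta$, $R$, $N$, or $\Phi$. We choose $\delta$ small after all of them. We choose $R$ last, and it may depend on everything else.

As $R\to\infty$, the geometry becomes flat. An \emph{adapted chart} at $p$ is the system of normal coordinates $(b,x)$ defined by a frame of the $SO(4)$-structure. For large $R$ and $t_0/2\le t(p)\le7T/8$, it is defined on the ball of radius $1/\delta$. On that ball the metric, the $SO(4)$-structure, and $\lambda$ are constant up to an error $O(\delta^4)$ in $C^{10}$.

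\begin{Le}\label{Thread}
For each small $\kappa>0$ there is a constant $D\ge1$ with the following property. Let $q_1,\dots,q_m\in X$ have mutual distances at least $D$, and let consecutive points have distance at most $50D$. Then there is a unit speed curve $\Gamma:[0,\ell]\to N\times[0,T]$ which joins the points in this order by arcs of bounded length, and there are frames of the $SO(4)$-structure along $\Gamma$, such that:
\begin{enumerate}
\item[(a)] $\Gamma'-\partial_{x_0}$ and the first five covariant derivatives of $\Gamma'$ and of the frames have norm at most $\kappa$.
\item[(b)] If $\Gamma(s)$ and $\Gamma(s')$ have distance at most $200$, then $|s-s'|\le201$.
\end{enumerate}
\end{Le}

\begin{proof}
We work with the metric $D^{-2}h$. All bounds in this metric will depend on $\kappa$ only.

Through each $q_j$ we draw a short geodesic segment tangent to $V$. We join consecutive segments in an adapted chart. For the $x$-component we take an immersed arc with the required ends whose length is a large multiple of $1/\kappa$, and we let the $b$-component vary slowly. The data of this problem range over a compact set. We thus get a unit speed curve $\gamma$ with bounded derivatives whose angle with $V$ is less than $\kappa/4$. Since the $q_j$ are separated, $\gamma$ has bounded length in each unit ball.

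Next, we make $\gamma$ uniformly embedded. Fix $c_0>0$ so small that $\gamma$ is almost straight on intervals of length $3c_0$. We remove the $c_0$-neighborhoods of the parameters of the $q_j$ and divide the rest into intervals $I$ of length about $c_0/10$. We color these intervals with a bounded number of colors so that the images of two intervals of the same color have distance more than $2$.

We treat the colors in turn. For each $I$ of color $i$, we add to $\gamma$ in an adapted chart a vector $w$ with $|w|\le\epsilon_i$, multiplied by a bump function which is $1$ on $I$ and is supported in its $c_0/10$-neighborhood. We require that $\gamma(I)+w$ has distance at least $c_i$ from all $\gamma(s')$ with $\operatorname{dist}(s',I)\ge c_0$. The nearby points of this kind do not move in this round. The forbidden $w$ lie in the $c_i$-neighborhood of a Lipschitz image of boundedly many unit squares, so they have volume $O(c_i^5)$. A suitable $w$ therefore exists if $c_i$ is small in terms of $\epsilon_i$. We take $\epsilon_1$ small, and we take each later $\epsilon_j$ so small that half of every earlier separation survives.

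We obtain a constant $c>0$ such that two points of the curve at distance less than $c$ lie on a short, almost straight arc. Along the curve we choose frames for which $\partial_{x_0}$ is the normalized $V$-component of the tangent and which are otherwise parallel for the projected Levi-Civita connection. For large $D$, we obtain (a) and (b) in the metric $h$.
\end{proof}

We fix a small $\kappa$, which depends only on the estimates for the tubular neighborhood in the next section. Let $\epsilon$ be the constant from Proposition \ref{Plug}.

\begin{Le}\label{Curve}
There are a constant $L$ and a curve $\Gamma$ with (a) and (b) such that:
\begin{enumerate}
\item[(c)] $\Gamma$ stays at bounded distance from $X$, and its end points have bounded distance from $\{t=3T/4\}$.
\item[(d)] In an adapted chart at any $p\in X'$, there is a point of $\Gamma$ with $|b|\le L$ and $|x|\le\epsilon/4$.
\item[(e)] There is a smooth function $F$ on $[0,\ell]$ such that $F-t\circ\Gamma$ is bounded and $|F'|\le\ell^{-1/3}$.
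\end{enumerate}
\end{Le}

\begin{proof}
\underline{The points:} Let $L_0\ge D$. We choose a maximal $1$-separated subset $\{p_j\}$ of $X'$ for the metric $L_0^{-2}h|_E+(20/\epsilon)^2h|_V$. Let $\Delta_j$ be the image under the exponential map of $h$ of the ball of radius $L_0$ in $E_{p_j}$. If $\Delta_i$ comes within distance $D$ of $\Delta_j$, then $p_i$ lies in the box $|b|\le4L_0$, $|x|\le2D$ around $p_j$. By comparing volumes, we see that this happens for at most $C(D/\epsilon)^4$ indices $i$, where $C$ is independent of $L_0$. A ball of radius $D$ meets $\Delta_j$ in a set of three-dimensional volume at most $CD^3$. If $L_0$ is a large constant, we can therefore successively choose one point in each $\Delta_j$ so that these points are $D$-separated. Every curve through all of them satisfies (d) with $L=3L_0$. We extend them to a maximal $D$-separated subset $Q$ of $X$.

\underline{Their order:} We divide $X$ by levels of $t$ into slabs $X_1,\dots,X_n$ of thickness between $10D$ and $11D$, and partition $Q$ into the corresponding sets $Q_k$. The middle level of $X_k$ is connected and is covered by the $D$-balls around the points of $Q_k$. Since $|dt|=1$, it follows that $Q_k$ becomes a connected graph if we join points at distance at most $7D$.

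We fix a gradient line of $t$ and choose two distinct points of each $Q_k$ within distance $D$ of it. We use the following theorem of Sekanina \cite{Sek}, see also \cite{Kar}. The vertices of a finite connected graph can be ordered, with any two distinct vertices as the first and the last one, so that consecutive vertices have graph distance at most three. We order each $Q_k$ in this way, from one chosen point to the other. We then run through the slabs in the order $n,n-2,n-4,\dots$ and return through the remaining ones in the order $\dots,n-3,n-1$. Lemma \ref{Thread} yields a curve with (a)--(d).

\underline{The function $F$:} We have $|Q_k|\ge c_1R^6$ and $\ell\le C|Q|\le C_1R^7$, where $c_1,C_1>0$ may depend on the data but not on $R$. The curve thus needs time at least of order $R^6$ for each slab, and $t\circ\Gamma$ changes by a bounded amount during that time. Interpolating between the levels of the slabs, we obtain $F$ with $|F'|\le C_2R^{-6}$. For large $R$, this is less than $\ell^{-1/3}$.
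\end{proof}

\section{Existence of the wide cylinders}\label{WallSec}

We now prove Proposition \ref{Correct}. Everything takes place at bounded distance from $\{t\le T/2\}$. By (c), the ends of $\Gamma$ play no role.

\underline{The tubular neighborhood:} Using the frames along $\Gamma$, we put
\[\iota(s,y,b):=\exp_{\Gamma(s)}\Big(\sum y_i\partial_{x_i}+\sum b_i\partial_{b_i}\Big)\,,\qquad\varrho\le20\,.\]
By (a) and (b), $\iota$ is an embedding. We regard $(s,y,b)$ as coordinates on its image and put $\varrho=\infty$ elsewhere. In these coordinates, $h$ is Euclidean up to $O(\kappa)$ and $\Phi=\varphi_0+O(\kappa)$. The three coordinate vectors $\partial_{b_i}$ form a positive orthonormal basis of $E$ up to $O(\delta^4)$. Hence the terms of $\Phi$ with two factors $db_i$ are $O(\delta^2)$, and the coefficient of $db_{123}$ is $\lambda(\Gamma(s))+O(\delta^4)$. These estimates hold in $C^2$.

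We apply the homotopy formula of the Poincar\'e lemma, first to the radial contraction in $b$ and then, on $\{b=0\}$, to the radial contraction in $y$. The first operator lowers the number of factors $db_i$ by one, and the second one produces no such factors. We obtain
\[\Phi=d(b\cdot\omega+\zeta+\xi)\,.\]
Here $\zeta=O(\kappa)$ contains no $db_i$, and $\xi=O(\delta^2)$ restricts to
\[\tfrac13\lambda(\Gamma(s))\,|b|^3\varpi+O(\delta^4)\]
on the planes $(s,y)=\text{const}$.

\underline{Inserting the plug:} Let $\chi(\varrho)$ be non-increasing, equal to $1$ for $\varrho\le10$, and supported in $\{\varrho<11\}$. We define a closed form $\Phi'$ by
\[\Phi':=d\big(\beta+(1-\chi)(\zeta+\xi)\big)\]
on the tube and by $\Phi':=\Phi$ for $\varrho\ge11$. At each point we write $\Phi'=\psi+\nu$ and choose a plane $E'$, as follows.
\begin{itemize}
\item For $\varrho<11$, let $\psi=d(\beta+(1-\chi)\zeta)$, and let $E'$ be the plane from Proposition \ref{Plug}.
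\item For $\varrho\ge11$, let $\nu=\lambda\,db_{123}$ in a frame of the $SO(4)$-structure, and let $E'=E$.
\end{itemize}
This decomposition is used only pointwise and need not be continuous. For $10\le\varrho<11$, the form $\psi$ is $O(\kappa)$-close to $\varphi_0$ and has no terms with two or three factors $db_i$. By Lemma \ref{Crit} and Proposition \ref{Plug}, $(\psi,E')$ is therefore a degenerate pair everywhere. In orthonormal frames, these pairs belong to a fixed compact set.

For $10\le\varrho<11$, we have
\[\nu(E')=\lambda(\Gamma(s))\Big(1-\chi-\tfrac13|b|\,\frac{\partial\chi}{\partial|b|}\Big)+O(\delta^4)\,.\]
The bracket is bounded and non-negative. Together with (\ref{lambda}), this shows that
\begin{equation}\label{nu}
\begin{gathered}
|\nu|\le C\delta^2\,,\qquad\nu(E')\ge-C\delta^4\,,\qquad\nu=0\ \text{ if }\varrho\le10\,,\\
\nu(E')=\delta^2\ \text{ if }\varrho\ge11\text{ and }t\le3t_0\,.
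\end{gathered}
\end{equation}

\underline{A two-form outside the tube:} Let $G=X'\cap\{\varrho\ge12\}$. We claim that there is a two-form $u_3$, supported in $\{\varrho>1\}$ at bounded distance from $X'$, such that $du_3$ is bounded and
\begin{equation}\label{u3}
du_3(E')\ge c\ \text{ on }G\,,\qquad du_3(E')\ge-C\delta^4\ \text{ outside }\Sigma\,.
\end{equation}

Let $p\in G$, and let $\Pi$ be the plane $\{x=0\}$ in an adapted chart at $p$. Let $\Gamma(s)$ be the point provided by (d), and let $p'$ be the projection of $\iota(s,0,(9,0,0))$ to $\Pi$. The ball of radius $\epsilon/2$ around $p'$ lies in $\Sigma$, and $1\le|p'|\le L+10$.

Let $Y$ be the set of points of $\Pi$ with $|b|\le L+100$ whose distance from $\Gamma$ is at most $2$. If two points of $Y$ have distance at most $100$, then by (b) the nearby points of $\Gamma$ are joined by an arc of length at most $201$. By (a), the coordinate $b$ changes by $O(\kappa)$ along this arc. The two points thus have distance less than $5$. It follows that $Y$ is covered by balls of radius $5$ whose centers lie in $Y$ and are $100$-separated. Since $p$ and $p'$ have distance more than $8$ from $\Gamma$, they have distance more than $6$ from the centers.

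We can therefore join $p$ to a point within $\epsilon/4$ of $p'$ by an embedded arc in $\Pi\cap\{|b|<L+50\}$ which misses the closed balls. The configurations formed by $p'$ and the centers range over a compact set, and an arc which works for one configuration also works for the nearby ones. Hence the arc can be taken from a fixed finite list.

Near the arc we choose positively oriented coordinates $z_1,z_2,z_3$ on $\Pi$ in which it is given by $0\le z_1\le1$, $z_2=z_3=0$. Let
\[u_p:=\mu(z_1)\,\vartheta(z_2,z_3,x)\,dz_2\wedge dz_3\,.\]
Here $\vartheta\ge0$ is a bump function with small support and $\vartheta(0)>0$. The function $\mu$ is supported near $[0,1]$, has $\mu'(0)>0$, and is non-decreasing except near $z_1=1$. On the planes $x=\text{const}$, we have $du_p=\mu'\vartheta\,dz_{123}$. This is non-negative outside $\Sigma$, and it is uniformly positive on a ball of fixed radius around $p$. The support of $u_p$ lies in $\{\varrho>1\}$, where these planes differ from $E'$ by $O(\delta^4)$. We let $u_3$ be the sum of the $u_p$ over a maximal $c$-separated subset of $G$, for a small constant $c$. The supports have bounded overlap, so (\ref{u3}) follows.

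\underline{The $G_2$-structure:} Let $\chi_1(\varrho)$ be equal to $1$ for $\varrho\le12$ and to $0$ for $\varrho\ge13$. With the forms $u_1$ and $u_2$ from Proposition \ref{Plug}, we put
\[u:=\chi_1u_1+A_2u_2+A_3u_3\,,\qquad\varphi':=\Phi'+\delta^3du\,.\]
We first choose the constant $A_3$ so large that $du(E')\ge c$ on $G$, and then $A_2$ so large that the same holds on $\Sigma$. On the rest of $\{1\le\varrho\le12\}$ we also have $du(E')\ge c$, since there $du_1=3\,db_{123}$, $du_2(E')\ge0$, and $du_3(E')\ge-C\delta^4$. The form $du$ is bounded. The form $\varphi'$ is closed and equals $\Phi$ near $t=0$.

We have $\varphi'=\psi+\nu'$ with $\nu'=\nu+\delta^3du$. On $\{t\le T/2\}$ there are three cases.
\begin{enumerate}
\item If $1\le\varrho\le12$, or if the point lies in $G$, then (\ref{nu}) gives $\nu'(E')\ge c\delta^3-C\delta^4$ and $|\nu'|^2\le C\delta^4$.
\item If $\varrho\ge12$ and $t\le2t_0$, then $\nu'(E')\ge\delta^2-C\delta^3$ and $|\nu'|^2\le C\delta^4$.
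\item If $\varrho\le1$, then $\nu=0$ and $u=u_1+A_2u_2$. Proposition \ref{Plug} gives $\nu'(E')\ge c\delta^3(|du|^2+1/\ell)$, whereas $|\nu'|^2=\delta^6|du|^2$.
\end{enumerate}
For small $\delta$, Corollary \ref{Pos} applies in each case. Thus $\varphi'$ is definite on $\{t\le T/2\}$, and its volume is at most $C$ times the $h$-volume. Its metric $g$ satisfies
\begin{equation}\label{lower}
g\ge c\,\delta^2h\ \text{ if }\varrho\ge1\,,\qquad g\ge c\,\delta^2\ell^{-2/3}h\ \text{ if }\varrho\le1\,.
\end{equation}

\underline{The width:} The second bound in (\ref{lower}) is weak, so we have to show that the tube provides no short way across the cylinder. Let $\chi_2(\varrho)$ be equal to $1$ for $\varrho\le1$ and to $0$ for $\varrho\ge2$, and let
\[\tilde t:=t+\chi_2\,\big(F(s)-t\big)\,.\]
By (e), $\tilde t-t$ and $|d\tilde t|_h$ are bounded, and $|d\tilde t|_h\le C\ell^{-1/3}$ for $\varrho\le1$. By (\ref{lower}), we have $|d\tilde t|_g\le C/\delta$ everywhere. The width is therefore at least $c\delta\,(T/2-C)$, which exceeds $c\delta T/4$ for large $R$. Since $\delta$ is universal, Proposition \ref{Correct} is proven.

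\begin{proof}[Proof of Theorem \ref{Wall}]
We take $\delta$ and $C_0$ from Proposition \ref{Correct} and apply Proposition \ref{Cyl} with $T=C_0$ and with $v/C_0$ in place of $v$. We then apply Proposition \ref{Correct} and reparametrize the cylinder.
\end{proof}

\section{Existence of the complete $G_2$-structures}\label{FinalSec}

We fix a closed three-form $\alpha$ on $M$ which represents $\mathbf a$. We call a compact domain $K$ with smooth boundary \emph{full} if no component of $M\setminus K$ is relatively compact. The empty set is full.

We need the relative holonomic approximation theorem \cite[Section 3.1]{EM}. Let $P$ be a compact polyhedron of positive codimension, and let a section of a jet bundle be given near $P$ which is holonomic near a subpolyhedron $P_0$. After an arbitrarily $C^0$-small isotopy of $P$ which is fixed near $P_0$, the section can be $C^0$-approximated near $P$ by holonomic sections which agree with it near $P_0$. The next lemma is the usual consequence of this theorem, with a remark on the volume added.

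\begin{Le}\label{Ext}
Let $K$ be full and contained in the interior of a compact domain $K'$, and let $v>0$. Let $\psi$ be a $G_2$-structure on $M$ with $\psi=\alpha+d\sigma$ near $K$. Then $\psi$ is homotopic, relative to a neighborhood of $K$, to a $G_2$-structure $\psi'$ such that $\psi'=\alpha+d\sigma'$ near $K'$, $\sigma'=\sigma$ near $K$, and $K'\setminus K$ has volume less than $v$.
\end{Le}

\begin{proof}
Every component of $K'\setminus\operatorname{int}K$ meets $\partial K'$. Hence $K'$ is obtained from $K$ by attaching handles of index at most six. There is thus a polyhedron $P$ of positive codimension such that $K'$ can be moved into any neighborhood of $K\cup P$ by a compactly supported isotopy which is fixed near $K$.

We choose a section of $J^1\Lambda^2T^*M$ whose formal exterior derivative is $\psi-\alpha$ and which is the jet of $\sigma$ near $K$. After an isotopy of $P$, holonomic approximation extends $\sigma$ to a form $\sigma_1$ near $K\cup P$ for which $\alpha+d\sigma_1$ is $C^0$-close to $\psi$. By linear interpolation, $\psi$ is homotopic to a $G_2$-structure $\psi_1$ which equals $\alpha+d\sigma_1$ on a neighborhood $U$ of $K\cup P$. We shrink $U$ until $U\setminus K$ has volume less than $v$.

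Let $\Psi$ be the end of an isotopy as above with $\Psi(K')\subseteq U$, and let $\psi'=\Psi^*\psi_1$. By the homotopy formula, $\Psi^*\alpha-\alpha$ has a primitive which vanishes near $K$. Adding it to $\Psi^*\sigma_1$ gives $\sigma'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Part (1) is the case $K=\emptyset$ of part (2), and part (3) follows from part (1). We put $K_0=K$ and $\psi_0=\psi$. We construct an exhaustion of $M$ by full domains $K_j$, and $G_2$-structures $\psi_j$ on $M$ with $\psi_j=\alpha+d\sigma_j$ near $K_j$.

Given $K_j$, we choose a full domain $K'$ whose interior contains $K_j$ and the $j$-th member of a fixed compact exhaustion. Each component of $\partial K'$ is a closed oriented six-manifold, so its Euler characteristic is even. Attaching a trivial handle of index one or two to $K'$ inside a small ball replaces the component by its connected sum with $S^1\times S^5$ or $S^2\times S^4$. This changes the Euler characteristic by $-2$ or $2$ and keeps $K'$ full. We may thus assume that all components of $\partial K'$ have Euler characteristic zero.

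We apply Lemma \ref{Ext} to $K_j\subseteq K'$. Then we apply Theorem \ref{Wall} in a thin outer collar $N\times[0,2)$ of each component $N$ of $\partial K'$. Let $K_{j+1}$ be the union of $K'$ and the cylinders $N\times[0,1]$. We can arrange that $K_{j+1}\setminus K_j$ has volume less than $2^{-j-1}v$.

Each collar deformation retracts onto an arbitrarily small neighborhood of $N\times\{0\}$, on which the form has not been changed. This has two consequences. First, the primitive $\sigma'$ extends to a primitive $\sigma_{j+1}$ for the new form near $K_{j+1}$. Second, the new $G_2$-structure on the collar is homotopic to the old one relative to that neighborhood. By carrying out this homotopy across $N\times(1,2)$, we obtain $\psi_{j+1}$ on all of $M$. It is homotopic to $\psi_j$ relative to a neighborhood of $K_j$, and $\sigma_{j+1}=\sigma_j$ near $K_j$.

The forms, the primitives, and the homotopies become stationary on every compact set. In the limit we obtain a $G_2$-structure $\varphi=\alpha+d\sigma$ which is homotopic to $\psi$ relative to a neighborhood of $K$. The volume of $M\setminus K$ is less than $v$. A path which leaves every compact set crosses infinitely many disjoint cylinders of width at least $1$, so it has infinite length. Hence the metric is complete.
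\end{proof}

\begin{Rem}
The proof gives no bound on the curvature or the torsion at infinity. It also does not apply to closed manifolds. There the curve $\Gamma$ would have to be closed, and the term $s/\ell$ in the form $u_1$ would not be single-valued.
\end{Rem}

\end{document}
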